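\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Dom}{\mathcal D}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Lin}{\mathcal L}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}

\begin{document}
\begin{frontmatter}

\title{An elementary proof of the stabilizability properties\\
of a linearized water waves system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider linear gravity waves in a rectangular tank, driven by a
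wave maker with a scalar input. Su, Tucsnak and Weiss showed that no
bounded feedback stabilizes this system exponentially, and they
characterized the wave maker profiles which allow strong
stabilization. Under a quantitative condition on the profile, they
obtained the decay rate $(1+t)^{-1/6}$ for initial states in the domain
of the generator. We give a short, self-contained proof of their
theorem. We add to each mode a correction which makes it satisfy a
damped scalar differential equation, and we integrate this equation.
No observability theory, resolvent estimate or abstract stability
criterion is needed. Under the same assumptions, the argument gives the
rate $(1+t)^{-1/4}$, which is optimal for bounded profiles.
\end{abstract}

\end{frontmatter}

\section{Notation}\label{sec:notation}

We write $\N=\{1,2,\dots\}$, $\Z^*=\Z\setminus\{0\}$ and
$\Omega=(0,\pi)\times(-1,0)$. The functions in the Sobolev space
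$\Hs^1(\Omega)$ whose trace vanishes on the edge $y=0$ form the
subspace $\Hs^1_{top}(\Omega)$. For $k\in\N$ let
\[
 \varphi_k(x)=\sqrt{2/\pi}\,\cos(kx),\qquad \lambda_k=k\tanh k,\qquad
 \mu_{\pm k}=\pm\sqrt{\lambda_k}.
\]
The $\varphi_k$ form an orthonormal basis of the space $H$ of functions
in $L^2[0,\pi]$ with mean zero. We put
$\zeta_k=\langle\zeta,\varphi_k\rangle$, and $H_\alpha$ is the space of
those $\zeta\in H$ for which
$\|\zeta\|_{H_\alpha}^2=\sum_k\lambda_k^{2\alpha}|\zeta_k|^2$ is
finite. The weights $k^{2\alpha}$ give an equivalent norm.

The state space is $X=H_{1/2}\times H$, with norm $\|\cdot\|$. The
\emph{coordinates} of $z=(\zeta,v)\in X$ are
\begin{equation}\label{coord}
 z_k=\frac{v_{|k|}+\ii\mu_k\zeta_{|k|}}{\sqrt2}\qquad(k\in\Z^*).
\end{equation}
Since $|z_k|^2+|z_{-k}|^2=\lambda_k|\zeta_k|^2+|v_k|^2$ for $k\in\N$,
they identify $X$ unitarily with $l^2(\Z^*)$, whose standard basis is
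denoted by $(e_k)$. Sums over $j\ne k$ run through $\Z^*\setminus\{k\}$.

\section{The model and its well-posedness}\label{sec:model}

The control of linear water waves by a wave maker goes back to Reid and
Russell \cite{RR} and Mottelet \cite{Mot}. We use the formulation of
Su, Tucsnak and Weiss \cite{STW}. Fix a profile $h\in L^2[-1,0]$ with
mean zero. The surface elevation $\zeta$, the time derivative $\phi$ of
the velocity potential and the input $u$ are related by
\begin{equation}\label{pde}
\left\{\begin{aligned}
 &\Delta\phi=0 &&\text{in }\Omega,\\
 &\phi=-\zeta,\quad \partial_y\phi=\ddot\zeta &&\text{for }y=0,\\
 &\partial_x\phi=-h(y)u(t) &&\text{for }x=0,\\
 &\partial_\nu\phi=0 &&\text{for }x=\pi\text{ and for }y=-1.
\end{aligned}\right.
\end{equation}
As in \cite{STW}, these equations are understood weakly. For
$f,\Psi\in\Hs^1(\Omega)$ put
\[
 a(f,\Psi)=\int_\Omega\nabla f\cdot\overline{\nabla\Psi}\dd x\dd y,
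 \qquad b(\Psi)=\int_{-1}^0h(y)\overline{\Psi(0,y)}\dd y .
\]

\begin{definition}
Let $u\in L^2_{\rm loc}[0,\infty)$. A \emph{solution} of \eqref{pde}
consists of
\[
 \phi\in L^2_{\rm loc}([0,\infty);\Hs^1(\Omega)),\qquad
 \zeta\in C([0,\infty);H_{1/2})\cap C^1([0,\infty);H),
\]
such that $\phi(t,\cdot,0)=-\zeta(t)$ for almost every $t$ and, for all
$\Psi\in\Hs^1(\Omega)$ and $t>0$,
\begin{equation}\label{weak}
 \langle\dot\zeta(t)-\dot\zeta(0),\Psi(\cdot,0)\rangle_{L^2[0,\pi]}
 =\int_0^t\big[a(\phi(s),\Psi)-u(s)b(\Psi)\big]\dd s .
\end{equation}
Its \emph{state} at time $t$ is $z(t)=(\zeta(t),\dot\zeta(t))\in X$.
\end{definition}

The profile acts on the state through the sequence
$\beta=(\beta_k)_{k\in\Z^*}$, where
\begin{equation}\label{beta}
 \beta_k=-\frac1{\sqrt\pi}\int_{-1}^0
 h(y)\frac{\cosh[k(y+1)]}{\cosh k}\dd y .
\end{equation}
Let $A$ be the skew-adjoint operator given by $(Az)_k=\ii\mu_kz_k$. Its
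domain $\Dom(A)=H_1\times H_{1/2}$ carries the graph norm
$\|z\|_{\Dom(A)}^2=\|z\|^2+\|Az\|^2$. Let $\T$ be the unitary group
generated by $A$, and let $Bu=u\beta$ for $u\in\C$.

The following result of \cite{STW} identifies the system. We reprove it
in Section~\ref{sec:proofs}, so that nothing from that paper is
assumed.

\begin{theorem}\label{th:wp}
We have $\beta\in l^2(\Z^*)$, so that $B\in\Lin(\C,X)$. For each initial
state $z(0)\in X$ and each $u\in L^2_{\rm loc}[0,\infty)$, the equations
\eqref{pde} have exactly one solution, and its state is
\begin{equation}\label{duhamel}
 z(t)=\T_tz(0)+\Phi_tu,\qquad \Phi_tu=\int_0^t\T_{t-s}Bu(s)\dd s .
\end{equation}
\end{theorem}

We denote the control system $(\T,\Phi)$ by $\Sigma$.

\section{Statement of the main result}\label{sec:main}

We need only the following basic facts about semigroups (see
\cite[Chapter~2]{TW}). If $F\in\Lin(X,\C)$, then $A+BF$, with domain
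$\Dom(A)$, generates a strongly continuous semigroup $\T^{cl}$. Its
orbits $z(t)=\T^{cl}_tz(0)$ satisfy \eqref{duhamel} with $u=Fz$. If
$z(0)\in\Dom(A)$, then $z$ is continuously differentiable, stays in
$\Dom(A)$ and satisfies $\dot z(t)=Az(t)+Bu(t)=\T_t^{cl}\dot z(0)$.

The system $\Sigma$ is \emph{exponentially stabilizable} with bounded
feedback if, for some such $F$, the norm $\|\T^{cl}_t\|$ decays
exponentially. It is \emph{strongly stabilizable} with bounded feedback
if, for some such $F$, every orbit tends to zero.

\begin{theorem}\label{th:main}
The system $\Sigma$ has the following properties.
\begin{enumerate}
\item No bounded feedback stabilizes it exponentially.
\item Some bounded feedback stabilizes it strongly if and only if
\begin{equation}\label{strategic}
 \int_{-1}^0h(y)\cosh[k(y+1)]\dd y\neq0\qquad\forall\,k\in\N,
\end{equation}
and then $F=-B^*$ does so.
\item Suppose that
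\begin{equation}\label{quant}
 \inf_{k\in\N}\frac{k}{\cosh k}
 \left|\int_{-1}^0h(y)\cosh[k(y+1)]\dd y\right|>0 .
\end{equation}
Then the semigroup $\T^{cl}$ generated by $A-BB^*$ is strongly stable
and, for some $M>0$,
\begin{equation}\label{rate}
 \|\T^{cl}_tz_0\|\le\frac{M}{(1+t)^{1/4}}\,\|z_0\|_{\Dom(A)}
 \qquad\forall\,z_0\in\Dom(A),\ t\ge0 .
\end{equation}
Thus $\Sigma$ is uniformly stabilizable for smooth data.
\end{enumerate}
\end{theorem}

\begin{remark}
With the weaker exponent $1/6$ in \eqref{rate}, this is the main theorem
of \cite{STW}. Parts of the first two assertions go back to \cite{Mot}.
The proof in \cite{STW} first constructs partial Dirichlet to Neumann
and Neumann to Neumann maps, and then invokes an abstract theorem for
each assertion. Strong stability comes from an observability criterion
and the work of Benchimol \cite{Ben}. The rate comes from the wave
packet theorem of Chill, Paunonen, Seifert, Stahn and Tomilov
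\cite{CPSST}, which rests on the theorems of \cite{BT,RSS} converting
resolvent bounds into decay. We know of no other earlier proof of a
rate for this system. Below, strong stability and the rate both follow
from one inequality, Proposition~\ref{prop:key}, obtained by integrating
a scalar linear differential equation.
\end{remark}

\begin{remark}
Several ingredients have precedents. The diagonal form of $A$ and the
coefficients \eqref{beta} are in \cite{STW}. Our corrected modes are
modelled on the first order perturbation formula for eigenvectors, which
also underlies the method of similar operators (see \cite{BKU}).
Conditions like \eqref{G} occur in the spectrum assignment theory of Xu
and Sallet \cite{XS}. Deducing decay from a lower bound for the
dissipated energy is a standard strategy, see \cite{AT}. The absorption
argument which ends the proof of \eqref{rate} appears in Roschkowski and
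Gernandt \cite[Corollary~2.5(b)]{RG}. They compare two dampings with
equivalent quadratic forms. We compare $BB^*$ with
${\rm diag}(|\beta_k|^2)$, and these are not equivalent, since $BB^*$ has
rank one.
\end{remark}

\section{Some estimates for the modal coefficients}\label{sec:coeff}

The gaps between the frequencies $\mu_k$ shrink to zero. The next lemma
shows that the decay of $\beta_k$ compensates for this.

\begin{lemma}\label{lem:G}
We have $\beta\in l^2(\Z^*)$, and there is $G>0$ such that
\begin{equation}\label{G}
 \sum_{j\ne k}\frac{|\beta_j|^2}{(\mu_j-\mu_k)^2}\le G^2
 \qquad\forall\,k\in\Z^* .
\end{equation}
\end{lemma}

\begin{proof}
Since $\beta_{-k}=\beta_k$ and $\mu_{-k}=-\mu_k$, we may take $k>0$. By
\eqref{beta},
\begin{equation}\label{laplace}
 |\beta_k|\le\frac2{\sqrt\pi}\int_0^1|h(-s)|\,\ee^{-ks}\dd s .
\end{equation}
We apply the Cauchy--Schwarz inequality, once directly and once with the
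weight $\sqrt s$, as in the classical proof of Hilbert's inequality
\cite[Chapter~IX]{HLP}. Using
$\int_0^\infty s^{-1/2}\ee^{-ks}\dd s=\sqrt{\pi/k}$, we get
\[
 |\beta_k|^2\le\frac{2\|h\|_{L^2}^2}{\pi k}
 \le\frac{\|h\|_{L^2}^2}{\mu_k^2},\qquad
 |\beta_k|^2\le\frac4{\sqrt{\pi k}}
 \int_0^1|h(-s)|^2\sqrt s\,\ee^{-ks}\dd s .
\]
Comparison with an integral gives
$\sum_{k\ge1}k^{-1/2}\ee^{-ks}\le\sqrt{\pi/s}$. Hence the second bound
yields $\sum_{k\ge1}|\beta_k|^2\le4\|h\|_{L^2}^2$.

As $\tanh$ is increasing, $\lambda_j\ge j\tanh1$ and
$|\lambda_j-\lambda_k|\ge|j-k|\tanh1$ for $j\in\N$. For $j<0$ we have
$|\mu_j(\mu_j-\mu_k)|\ge\lambda_{|j|}$, while for $j>0$, $j\ne k$,
\[
 \frac1{\mu_j(\mu_j-\mu_k)}
 =\frac2{\lambda_j-\lambda_k}-\frac1{\mu_j(\mu_j+\mu_k)} .
\]
In both cases the bound $|\beta_j|\le\|h\|_{L^2}/|\mu_j|$ gives
\[
 \frac{|\beta_j|}{|\mu_j-\mu_k|}\le\frac{\|h\|_{L^2}}{\tanh1}
 \left(\frac2{|j-k|}+\frac1{|j|}\right).
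\]
The $l^2$ norm in $j$ of the right-hand side is bounded independently
of $k$.
\end{proof}

\section{An energy inequality for the closed-loop system}\label{sec:key}

In this section $F=-B^*$. An orbit starting in $\Dom(A)$ satisfies
\begin{equation}\label{closed}
 \dot z_k=\ii\mu_kz_k+\beta_ku,\qquad
 u=-\sum_{j\in\Z^*}\overline{\beta_j}\,z_j .
\end{equation}
Hence $\frac{\rm d}{{\rm d}t}\|z\|^2=-2|u|^2$, and $\T^{cl}$ is a
contraction semigroup.

\begin{proposition}\label{prop:key}
Suppose that $\beta_k\ne0$ for all $k\in\Z^*$. Then there are
$q\in(0,1)$ and $\delta>0$ such that every orbit of $\T^{cl}$ satisfies
\begin{equation}\label{key}
 \|z(t)\|^2\le q\|z(0)\|^2
 +\sum_{k\in\Z^*}\ee^{-\delta|\beta_k|^2t}|z_k(0)|^2
 \qquad\forall\,t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
By density we may assume that $z(0)\in\Dom(A)$. Since $\beta\in l^2$, we
can fix numbers $\theta_k\in(0,1]$, all but finitely many equal to $1$,
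such that
\begin{equation}\label{theta}
 G^2\sum_{k\in\Z^*}\theta_k^2|\beta_k|^2\le\frac1{16}.
\end{equation}

\emph{Step 1: a damped equation for each mode.} Put
\[
 p_k(t)=\sum_{j\ne k}\frac{\overline{\beta_j}\,z_j(t)}{\ii(\mu_j-\mu_k)},
 \qquad
 \sigma_k=\sum_{j\ne k}\frac{|\beta_j|^2}{\mu_j-\mu_k}\in\mathbb R .
\]
By \eqref{G} and the Cauchy--Schwarz inequality,
$|\sigma_k|\le G\|\beta\|$ and
$|p_k(t)|\le G\|z(t)\|\le G\|z(0)\|$. As $p_k$ is a bounded linear
functional of $z$, it can be differentiated term by term. Writing
$\mu_j=\mu_k+(\mu_j-\mu_k)$ in \eqref{closed}, we find
\[
 \dot p_k=\ii\mu_kp_k+\sum_{j\ne k}\overline{\beta_j}\,z_j-\ii\sigma_ku
 =\ii\mu_kp_k-\overline{\beta_k}\,z_k-(1+\ii\sigma_k)u .
\]
Thus adding a multiple of $p_k$ to $z_k$ trades the input for a damping
term. Set
\[
 c_k=\frac{\theta_k\beta_k}{1+\ii\sigma_k},\qquad
 \kappa_k=c_k\overline{\beta_k},\qquad w_k=z_k+c_kp_k .
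\]
Then $\dot w_k=\ii\mu_kw_k-\kappa_kz_k+(1-\theta_k)\beta_ku$, that is,
\begin{equation}\label{ode}
 \dot w_k=(\ii\mu_k-\kappa_k)w_k+\kappa_kc_kp_k+(1-\theta_k)\beta_ku .
\end{equation}

\emph{Step 2: integration.} The damping rate in \eqref{ode} is
\[
 \gamma_k=\operatorname{Re}\kappa_k
 =\frac{\theta_k|\beta_k|^2}{1+\sigma_k^2}\ge\frac\delta2|\beta_k|^2,
 \qquad\text{where}\quad
 \delta=\frac{2\min_j\theta_j}{1+G^2\|\beta\|^2}>0 .
\]
Let $\rho_k=G\theta_k|\beta_k|\,\|z(0)\|$. From
$|c_k|\le\theta_k|\beta_k|$ and $|\kappa_kc_k|=\gamma_k\theta_k|\beta_k|$
we get, at all times,
\[
 |w_k-z_k|=|c_kp_k|\le\rho_k,\qquad |\kappa_kc_kp_k|\le\gamma_k\rho_k .
\]
Fix $t\ge0$ and define $d\ge0$ by
$d^2=\|z(0)\|^2-\|z(t)\|^2=2\int_0^t|u(s)|^2\dd s$. By the
Cauchy--Schwarz inequality,
\[
 |\beta_k|\int_0^t\ee^{-\gamma_k(t-s)}|u(s)|\dd s
 \le\frac{|\beta_k|\,d}{\sqrt{2\gamma_k}}\le\frac d{\sqrt\delta}.
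\]
Variation of constants in \eqref{ode} therefore gives
\[
 |w_k(t)|\le\ee^{-\gamma_kt}\big(|z_k(0)|+\rho_k\big)
 +(1-\ee^{-\gamma_kt})\rho_k+(1-\theta_k)\frac d{\sqrt\delta},
\]
and hence
\begin{equation}\label{mode}
 |z_k(t)|\le\ee^{-\gamma_kt}|z_k(0)|+2\rho_k
 +(1-\theta_k)\frac d{\sqrt\delta}.
\end{equation}

\emph{Step 3: summation.} Let $R$ be the square root of the sum in
\eqref{key}. Let $C=\big(\delta^{-1}\sum_k(1-\theta_k)^2\big)^{1/2}$,
where only finitely many terms are nonzero. Taking $l^2$ norms in
\eqref{mode} and using \eqref{theta}, we obtain
\[
 \|z(0)\|\le\|z(t)\|+d\le R+\tfrac12\|z(0)\|+(C+1)d .
\]
Hence $\|z(0)\|^2\le K(R^2+d^2)$ with $K=8(C+1)^2$. By the definition of
$d$, this is \eqref{key} with $q=1-1/K$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:wp}]
Lemma~\ref{lem:G} gives $\beta\in l^2(\Z^*)$. For $k\in\N$, the function
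$\Psi_k(x,y)=\varphi_k(x)\cosh[k(y+1)]/\cosh k$ is harmonic. Its normal
derivative equals $\lambda_k\varphi_k$ on the top edge and vanishes on
the other edges. Green's formula and \eqref{beta} give
\begin{equation}\label{green}
 a(f,\Psi_k)=\lambda_k\langle f(\cdot,0),\varphi_k\rangle
 \quad\forall\,f\in\Hs^1(\Omega),\qquad b(\Psi_k)=-\sqrt2\,\beta_k .
\end{equation}
By the Poincar\'e and trace inequalities,
$a(f,f)+|\int_0^\pi f(x,0)\dd x|^2$ is the square of an equivalent
Hilbert norm on $\Hs^1(\Omega)$. For this norm, \eqref{green} shows that
$1,\Psi_1,\Psi_2,\dots$ are orthogonal, that $\Psi_k$ has norm
$\sqrt{\lambda_k}$, and that the orthogonal complement of this family is
$\Hs^1_{top}(\Omega)$.

Consequently, for $\zeta\in C([0,\infty);H_{1/2})\cap C^1([0,\infty);H)$,
the functions $\phi\in L^2_{\rm loc}([0,\infty);\Hs^1(\Omega))$ with top
trace $-\zeta$ are exactly
\[
 \phi=\psi-\sum_{k\in\N}\zeta_k\Psi_k,\qquad
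 \psi\in L^2_{\rm loc}([0,\infty);\Hs^1_{top}(\Omega)).
\]
Moreover, it suffices to impose \eqref{weak} for three kinds of $\Psi$.
For $\Psi=1$ both sides vanish, since $\dot\zeta$ and $h$ have mean zero.
For $\Psi\in\Hs^1_{top}(\Omega)$ it says that $\psi(t)=u(t)n$ for almost
every $t$, where $n\in\Hs^1_{top}(\Omega)$ is the Riesz representative
of $b$ on this subspace. This determines $\phi$ from $\zeta$ and $u$. For
$\Psi=\Psi_k$, by \eqref{green}, it is the integrated form of
$\ddot\zeta_k=-\lambda_k\zeta_k+\sqrt2\,\beta_ku$.

Solutions of \eqref{pde} thus correspond bijectively to the functions
$z=(\zeta,v)\in C([0,\infty);X)$ which satisfy, in integrated form,
\[
 \dot\zeta_k=v_k,\qquad \dot v_k=-\lambda_k\zeta_k+\sqrt2\,\beta_ku
 \qquad(k\in\N).
\]
In the coordinates \eqref{coord} these equations read
$\dot z_k=\ii\mu_kz_k+\beta_ku$ for $k\in\Z^*$. Their unique solution is
\eqref{duhamel}, which is continuous in $X$ because $\beta\in l^2$.
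\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
1. Let $F\in\Lin(X,\C)$. The $k$-th coordinate of \eqref{duhamel}, with
$z(0)=e_k$ and $u=Fz$, gives
\begin{equation}\label{lower}
 \|\T^{cl}_te_k\|\ge1-|\beta_k|\int_0^t|F\T^{cl}_se_k|\dd s .
\end{equation}
For fixed $t$ the integral is bounded independently of $k$, and
$\beta_k\to0$. Hence $\|\T^{cl}_t\|\ge1$ for every $t\ge0$.

2. Condition \eqref{strategic} means that no $\beta_k$ vanishes. If
$\beta_k=0$, then \eqref{lower} shows that $\T_t^{cl}e_k$ does not tend
to zero, whatever $F$ is.

Conversely, assume \eqref{strategic} and let $F=-B^*$. For any orbit,
$E(t)=\|z(t)\|^2$ decreases to a limit $E_\infty$.
Proposition~\ref{prop:key}, applied from time $s$, gives
\begin{equation}\label{shift}
 E(s+t)\le qE(s)+\sum_{k\in\Z^*}\ee^{-\delta|\beta_k|^2t}|z_k(s)|^2
 \qquad\forall\,s,t\ge0 .
\end{equation}
As $t\to\infty$ the sum tends to zero by dominated convergence, so that
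$E_\infty\le qE(s)$. Letting $s\to\infty$ gives $E_\infty\le qE_\infty$,
whence $E_\infty=0$.

3. Condition \eqref{quant} implies \eqref{strategic}, so $\T^{cl}$ is
strongly stable and \eqref{shift} holds. It also gives $c>0$ such that
$|\beta_k|\ge c/\mu_k^2$ for all $k\in\Z^*$. Let
$\|z(0)\|_{\Dom(A)}\le1$. Since $Az=\dot z+BB^*z$ and
$\|\dot z(s)\|\le\|\dot z(0)\|\le1+\|\beta\|^2$, we have
$\|Az(s)\|\le1+2\|\beta\|^2$ for all $s\ge0$. Using
$\ee^{-r}\le r^{-1/2}$ in \eqref{shift}, we get for $t>0$
\[
 E(s+t)\le qE(s)+\frac{\|Az(s)\|^2}{c\sqrt{\delta t}}
 \le qE(s)+\frac{C_1}{\sqrt t},\qquad
 C_1=\frac{(1+2\|\beta\|^2)^2}{c\sqrt\delta}.
\]
Take $s=q\tau$ and $t=(1-q)\tau$. Then the continuous function
$m(\tau)=\sqrt\tau\,E(\tau)$ satisfies
\[
 m(\tau)\le\sqrt q\;m(q\tau)+\frac{C_1}{\sqrt{1-q}}
 \qquad\forall\,\tau\ge0 .
\]
Taking the maximum over $\tau\in[0,T]$ yields
\[
 \max_{[0,T]}m\le\frac{C_1}{(1-\sqrt q)\sqrt{1-q}}\qquad\forall\,T>0 .
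\]
Thus $\sqrt\tau\,E(\tau)$ is bounded by a constant independent of the
orbit. Together with $E\le1$, this proves \eqref{rate}.
\end{proof}

\begin{remark}
If $h$ is bounded, the rate in \eqref{rate} cannot be improved. Indeed,
\eqref{laplace} then gives $|\beta_k|\le L/k$ for some $L>0$ and all
$k\in\N$. For $F=-B^*$, the integral in \eqref{lower} is at most
$\sqrt t$, by the energy identity and the Cauchy--Schwarz inequality.
With $k=1+\lfloor2L\sqrt t\rfloor$ we obtain
$\|\T^{cl}_te_k\|\ge\frac12$, while
$\|e_k\|_{\Dom(A)}\le(2+2L\sqrt t)^{1/2}$. An example satisfying
\eqref{quant} is the profile $h(y)=y+\frac12$ from \cite{STW}. For it,
the expression under the infimum equals
$\big(\frac12-\frac1k\tanh\frac k2\big)\tanh k$, which is positive and
tends to $\frac12$.
\end{remark}

\end{document}
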